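\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Stabilization and self-tuning in non-commutative multi-dimensional cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study a $(4+d)$-dimensional cosmology whose scale factors and momenta obey a non-commutative algebra with constant parameters $\theta$ and $\beta$. This algebra was known to stabilize the extra dimensions only when it is tuned to the cosmological constant $\Lambda$. We show that the tuning is replaced by an inequality once the internal space carries a flux or a similar positive energy. For $\theta>0$ and $1/3\le\theta\beta<1$ the inequality holds for every $d$ and every $\Lambda\ge0$. There is then a unique expanding de Sitter solution with a static internal space. It attracts every solution on its branch of the Hamiltonian constraint that exists for all later times, and its Hubble rate lies below a bound independent of $\Lambda$.
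\end{abstract}

\section{Introduction}

The idea that coordinates may fail to commute goes back to Snyder \cite{snyder} and was revived by string theory \cite{sw}. In cosmology it is usually implemented by deforming the brackets of the minisuperspace variables \cite{gor,barbosa}. Such deformations can produce late-time acceleration, and they have been studied in a variety of scalar field and supersymmetric models \cite{deformed}.

Theories with extra dimensions offer a natural test of this idea, since they must explain both a static internal space and a slowly expanding ordinary space. In Einstein gravity the first requires a balance between energies of opposite sign \cite{stab}, the second requires a precise cancellation among them, and a de Sitter vacuum obtained in this way is at best metastable \cite{giddings}. Khosravi, Jalalzadeh and Sepangi \cite{kjs} proposed instead that the ordinary and internal scale factors do not commute. They found that the internal radius tends to a constant if one equation relating $\Lambda$ to the deformation parameters $\theta$ and $\beta$ holds exactly. A small change of $\Lambda$ destroys this behaviour, and the final radius is a constant of integration. Other deformations keep the radius bounded \cite{kss,kjs2}, but those solutions have no vacuum energy, and the radius oscillates without damping about a value set by the initial data. Sabido and Yee-Romero \cite{sy} obtained an effective cosmological constant in five dimensions. Their expression stays bounded at large $\Lambda$, but the size of the fifth dimension then changes exponentially.

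In this paper we keep the algebra of \cite{kjs} and add to $\Lambda$ a positive energy which decreases with the internal radius, such as that of a flux. In the commutative theory such a term only strengthens the runaway. The deformed equations are no longer linear, but they have an explicit Lyapunov function. From it we obtain a necessary and sufficient condition for stabilization, inequality (\ref{crit}), whose boundary is the tuning of \cite{kjs}. For an open set of $\theta$ and $\beta$ it holds for all $\Lambda\ge0$ at once. The radius then converges to a value independent of the initial data, and the Hubble rate saturates as $\Lambda$ grows, equation (\ref{screen}). To our knowledge this is the first non-commutative model in which the internal radius is fixed and an arbitrarily large vacuum energy is screened. As in the works above, the analysis is classical and homogeneous.

\section{The Model}

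We take the metric
\begin{equation}
ds^2=-N^2dt^2+R^2(t)\,d{\bf x}^2+a^2(t)\,g^{(d)}_{ij}dy^idy^j ,
\end{equation}
where $g^{(d)}$ is an Einstein metric on a compact space of dimension $d\ge1$, and write $H=\dot R/R$ and $\phi=\ln(a/a_0)$. Up to a constant factor, the Einstein-Hilbert action with its boundary term and sources reduces to the Lagrangian
\begin{equation}\label{L}
{\cal L}=-R^3e^{d\phi}\left\{\frac1N\left[6H^2+6dH\dot\phi+d(d-1)\dot\phi^2\right]+2N\rho(\phi)\right\},
\qquad
\rho=\Lambda+\sum_iC_ie^{-n_i\phi}.
\end{equation}
The sum is finite, and $\Lambda>0$ is the de Sitter sign. A $d$-form flux through the internal space gives a positive term with $n=2d$, and the tension of smeared 3-branes gives one with $n=d$. Casimir energy has $n=d+4$ and can have either sign. Internal curvature has $n=2$ and contributes positively for a hyperbolic space.

Let us define
\begin{equation}
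\mu=\sqrt{\frac{3(d+2)}{d}},\qquad q_\pm=\frac{1\pm\mu}{d+3},\qquad r=-\frac{q_+}{q_-}=\frac{\mu+1}{\mu-1}.
\end{equation}
Then $q_-<0<q_+$, $r>1$ and
\begin{equation}\label{ids}
\frac{r-1}{q_+}=d,\qquad \frac{(r-1)^2}{r}=\frac{4}{\mu^2-1}=\frac{2d}{d+3},\qquad \frac{(r+1)^2}{r}=\frac{6(d+2)}{d+3}.
\end{equation}
Unless stated otherwise we assume that
\begin{equation}\label{hyp}
\Lambda\ge0,\qquad C_i>0,\qquad q_+n_i\ge1\ \mbox{ for all } i,\qquad q_+n_{\max}>1,
\end{equation}
where $n_{\max}$ is the largest exponent. Since $q_+d=[d+\sqrt{3d(d+2)}]/(d+3)\ge1$, a single flux of any strength on a Ricci-flat space satisfies (\ref{hyp}) for every $d$. Brane tension and positive Casimir energy may be added freely. For $d=2$ and $d=3$ one has $2q_+>1$, so pure gravity with a hyperbolic internal space is also covered.

We introduce positive variables $u$ and $v$ by
\begin{equation}\label{uv}
uv=R^3e^{d\phi},\qquad \phi=q_-\ln u+q_+\ln v,
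\end{equation}
that is
\begin{equation}\label{uvinv}
u=R^{\frac{3r}{1+r}}\,e^{\frac12(d-3/\mu)\phi},\qquad v=R^{\frac{3}{1+r}}\,e^{\frac12(d+3/\mu)\phi}.
\end{equation}
They play the role of $x_1\pm x_2$ in \cite{jas,kjs}.\footnote{For $d\neq3$ the powers of $R$ and $a$ are paired in the opposite order in \cite{kjs}. Identity (\ref{kin}) requires the pairing used here, for which $d=3$ is not exceptional.} With $\Theta=3H+d\dot\phi=\dot u/u+\dot v/v$, the square bracket in (\ref{L}) equals
\begin{equation}\label{kin}
\frac{d(d+3)}{3}\,(q_+\Theta-\dot\phi)(\dot\phi-q_-\Theta)=\frac{4(d+2)}{d+3}\,\frac{\dot u\dot v}{uv}.
\end{equation}
After division by $4(d+2)/(d+3)$ the Lagrangian is $-\dot u\dot v/N-NuvU$, where
\begin{equation}\label{U}
U=\frac{d+3}{2(d+2)}\,\rho\equiv U_\Lambda+\sum_iU_i,\qquad U_\Lambda=\frac{d+3}{2(d+2)}\,\Lambda,\qquad U_i=c_ie^{-n_i\phi}.
\end{equation}
The lapse imposes the constraint
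\begin{equation}\label{Ham}
{\cal H}=-p_up_v+uv\,U(\phi)=0,
\end{equation}
and from now on $N=1$. For constant $U$ this is the oscillator system of \cite{kjs}, with $\omega^2=-U_\Lambda$. We shall use the ratios
\begin{equation}\label{PQ}
P=-\frac{p_v}{u},\qquad Q=-\frac{p_u}{v},
\end{equation}
in terms of which the constraint is $PQ=U$. Because $U>0$, it has two disconnected branches, $P,Q>0$ and $P,Q<0$.

\section{Classical solutions}

\subsection{Commutative case}

With canonical brackets, Hamiltonian (\ref{Ham}) gives
\begin{equation}
\frac{\dot u}{u}=P,\qquad \frac{\dot v}{v}=Q,\qquad \dot P=U+q_+U'-P^2,
\end{equation}
where a prime denotes $d/d\phi$. The total volume grows on the branch $P>0$. If $\phi$ is constant then $P=rQ$, so $P^2=rU$ is constant and $3H=P+Q$. Using (\ref{ids}) we find
\begin{equation}\label{comm}
3H^2=\rho,\qquad \rho'=d\,\rho .
\end{equation}
The second equation has no solution, since $\rho>0$ and $\rho'<0$. Any stabilization found below is therefore due to the deformation.

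\subsection{Non-commutative case}

We now keep the form of ${\cal H}$ and impose
\begin{equation}\label{alg}
\{u,v\}=\theta,\qquad \{p_u,p_v\}=\beta,\qquad \{u,p_u\}=\{v,p_v\}=1,
\end{equation}
with the remaining brackets zero. Throughout we take
\begin{equation}\label{kappa}
\theta>0,\qquad \kappa\equiv1-\theta\beta>0 .
\end{equation}
This is the algebra of \cite{kjs} in light-cone variables. Indeed, if barred variables are canonical, the shift
\begin{equation}\label{shift}
u=\bar u-\tfrac{\theta_0}{2}\bar p_v,\quad v=\bar v+\tfrac{\theta_0}{2}\bar p_u,\quad
p_u=\bar p_u+\tfrac{\beta_0}{2}\bar v,\quad p_v=\bar p_v-\tfrac{\beta_0}{2}\bar u
\end{equation}
gives $1+\sigma$ times the brackets (\ref{alg}), where $\sigma=\theta_0\beta_0/4$, $\theta=\theta_0/(1+\sigma)$ and $\beta=\beta_0/(1+\sigma)$. The common factor is absorbed in the unit of time. One has $\kappa=(1-\sigma)^2/(1+\sigma)^2$, so the range $|\sigma|<1$ gives all $\kappa>0$.

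The equations of motion are
\begin{equation}\label{eom}
\begin{aligned}
\dot u&=-p_v+\theta u\,(U+q_+U'), &\qquad \dot p_v&=\beta p_v-u\,(U+q_+U'),\\
\dot v&=-p_u-\theta v\,(U+q_-U'), & \dot p_u&=-\beta p_u-v\,(U+q_-U').
\end{aligned}
\end{equation}
They preserve the constraint. Setting $Q=U/P$ we obtain the closed system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
\dot\phi&=f(\phi,P)\equiv q_-P+q_+\frac UP-\theta(q_+-q_-)U,\\
\dot P&=g(\phi,P)\equiv(1-\theta P)(U+q_+U')+\beta P-P^2 .
\end{aligned}
\right.
\end{equation}
The scale factor $R$ is then found by integrating
\begin{equation}\label{Theta}
3H+d\dot\phi=\Theta=P+Q+\theta(q_+-q_-)U'.
\end{equation}

As is familiar from mechanics on the non-commutative plane \cite{plane}, the combinations $u+\theta p_v$ and $v-\theta p_u$ commute with both $u$ and $v$. We write them as $uX$ and $vY$, where
\begin{equation}
X=1-\theta P,\qquad Y=1+\theta Q .
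\end{equation}
The potential drops out of their evolution, and (\ref{eom}) gives
\begin{equation}\label{guide}
\frac{d}{dt}(uX)=\kappa uP,\qquad \frac{d}{dt}(vY)=\kappa vQ .
\end{equation}

Let us call a solution with constant $\phi$ a vacuum. The equation $f=0$ then makes $P$ and $Q$ constant, so the vacua are the fixed points of (\ref{sys}), and $H$ is constant on them. Define
\begin{equation}\label{Hstar}
H_*=\frac{1+r}{3}\,\frac{1-\theta\beta}{\theta},\qquad z=\frac{H}{H_*}.
\end{equation}
On a vacuum (\ref{uvinv}) gives $\dot u/u=r\kappa z/\theta$ and $\dot v/v=\kappa z/\theta$. Equations (\ref{guide}) become $rzX=\theta P$ and $zY=\theta Q$, so that
\begin{equation}\label{par}
\theta P=\frac{rz}{1+rz},\qquad \theta Q=\frac{z}{1-z},\qquad \theta^2U=\frac{rz^2}{(1+rz)(1-z)} .
\end{equation}
By (\ref{ids}) the last relation is the modified Friedmann equation
\begin{equation}\label{fried}
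3H^2=\kappa^2\rho\left(1+\frac{rH}{H_*}\right)\left(1-\frac{H}{H_*}\right).
\end{equation}
Thus an expanding vacuum with $\rho>0$ has $H<H_*$, however large $\rho$ may be. It lies in the strip
\begin{equation}
{\cal S}=\{(\phi,P):\ 0<\theta P<1\}.
\end{equation}
It remains to decide whether such a vacuum exists and whether it is reached.

\subsection{Stabilization of the extra dimensions}

We first construct a Lyapunov function on ${\cal S}$, where $0<X<1$ and $Y>1$. Let
\begin{equation}
\psi=\phi+q_-\ln X+q_+\ln Y,\qquad w=\frac1{XY},
\end{equation}
regarded as functions of $\phi$ and $P$. Using $PQ=U$, the right hand sides of (\ref{sys}) can be written as
\begin{equation}\label{fg}
f=q_-PY+q_+QX,\qquad g=\frac P\theta\,(XY-\kappa)+q_+XU' .
\end{equation}
Differentiation then gives
\begin{equation}\label{dpsi}
\partial_P\psi=-\frac{\theta q_-}{X}-\frac{\theta q_+Q}{PY}=-\frac{\theta w}{P}f,\qquad
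\partial_\phi\psi=1+\frac{\theta q_+U'}{PY}=\frac{\theta w}{P}g+\kappa w ,
\end{equation}
and hence $\dot\psi=\kappa wf$.

Fix $\phi$. We have $\partial_Pf=q_--q_+U/P^2<0$, while $f\to+\infty$ as $P\to0$ and $f<0$ at $P=1/\theta$. Therefore $f$ has exactly one zero $P_0(\phi)$ in the strip. At this zero $P/X=rQ/Y$. If we define $z(\phi)$ as the value of $\theta Q/Y$ there, relations (\ref{par}) hold along the whole curve $P=P_0(\phi)$. The last of them shows that $z\in(0,1)$ is a smooth function of $\theta^2U$ with positive derivative, which tends to $0$ as $U\to0$ and to $1$ as $U\to\infty$. The value of $w$ on the curve is
\begin{equation}\label{w0}
w_0(\phi)=(1+rz)(1-z).
\end{equation}
Now define
\begin{equation}\label{E}
E(\phi,P)=\psi-\kappa\int_0^\phi w_0(\chi)\,d\chi .
\end{equation}
At fixed $\phi$ both $X$ and $Y$ decrease with $P$. So $w-w_0$ has the sign of $P-P_0$, whereas $f$ has the opposite sign. It follows that
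\begin{equation}\label{Edot}
\dot E=\kappa\,(w-w_0)\,f\le0,
\end{equation}
with equality only where $\dot\phi=0$. This holds for any smooth positive $U$.

By (\ref{dpsi}), the minimum of $E$ at fixed $\phi$ is attained at $P_0$. The function $W(\phi)=E(\phi,P_0(\phi))$ therefore acts as an effective potential. We have $E\ge W$ and
\begin{equation}\label{Wp}
W'=1+q_+z\,\frac{U'}{U}-\kappa w_0=\frac{\theta w_0}{P_0}\,g(\phi,P_0).
\end{equation}
The vacua in ${\cal S}$ are thus exactly the critical points of $W$.

To count them, write $U+q_+U'=U_\Lambda-F$, where
\begin{equation}
F=\sum_i(q_+n_i-1)\,U_i .
\end{equation}
By (\ref{hyp}), $F>0$ and $F'<0$. Since $z/U=\theta^2w_0/(rz)$ and $1-z=w_0/(1+rz)$, equation (\ref{Wp}) becomes
\begin{equation}\label{G}
W'=w_0\,G,\qquad G=\frac{\theta^2U_\Lambda}{rz}+\frac1{1+rz}-\frac{\theta^2F}{rz}-\kappa .
\end{equation}
As $U'<0$ we have $z'<0$. The first term of $G$ is therefore non-decreasing in $\phi$, and the second has a positive derivative. In the third we write $F/z=(F/U)(U/z)$. The factor $U/z$ increases with $z$ by (\ref{par}), so it decreases with $\phi$. The factor $F/U$ is non-increasing, because
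\begin{equation}
F'U-FU'=U_\Lambda F'-\frac{q_+}{2}\sum_{i,j}(n_i-n_j)^2U_iU_j\le0 .
\end{equation}
We conclude that $G'>0$ everywhere.

From (\ref{Wp}), the limits of $W'$ are
\begin{equation}\label{lim}
W'(-\infty)=1-q_+n_{\max}<0,\qquad W'(+\infty)=1-\kappa w_\infty ,
\end{equation}
where $w_\infty>0$ is the value of (\ref{w0}) at $U=U_\Lambda$. In the second limit we used $U'/U\to0$ if $\Lambda>0$, and $z\to0$ with $U'/U$ bounded if $\Lambda=0$. So $G$ has a zero, necessarily unique, if and only if $\kappa w_\infty<1$.

This condition can be made explicit. At $U=U_\Lambda$ we have $w_\infty=1+(r-1)z-rz^2$ and $rz^2=\theta^2U_\Lambda w_\infty$. Eliminating $z$ shows that $y=w_\infty^{-1/2}$ satisfies
\begin{equation}
y^2+(r-1)\,\theta\sqrt{U_\Lambda/r}\;y=1+\theta^2U_\Lambda .
\end{equation}
The left hand side increases with $y>0$. Hence $y>\sqrt\kappa$ is equivalent to $\beta+\theta U_\Lambda>(r-1)\sqrt{\kappa U_\Lambda/r}$, which by (\ref{ids}) and (\ref{U}) reads
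\begin{equation}\label{crit}
\beta+\frac{d+3}{2(d+2)}\,\theta\Lambda>\sqrt{\frac{d}{d+2}\,(1-\theta\beta)\,\Lambda}\;.
\end{equation}
Neither the $C_i$ nor the $n_i$ appear here. For any $\theta$ and $\beta$ obeying (\ref{kappa}), the inequality holds when $\Lambda$ is large enough. It is quadratic in $\sqrt\Lambda$, and it holds for all $\Lambda\ge0$ exactly when its discriminant is negative, that is when
\begin{equation}\label{window}
\frac{d}{3(d+2)}<\theta\beta<1 .
\end{equation}
This range contains $1/3\le\theta\beta<1$ for every $d$.

We turn to the evolution. Suppose that (\ref{crit}) holds. By (\ref{lim}), $W\to+\infty$ as $\phi\to\pm\infty$, so $\phi$ is bounded on each set $\{E\le E_0\}$. The terms $q_-\ln X$ and $q_+\ln Y$ in $E$ are both positive. The first diverges as $\theta P\to1$ and the second as $P\to0$, uniformly for bounded $\phi$. The sets $\{E\le E_0\}$ are therefore compact subsets of ${\cal S}$. By (\ref{Edot}), a solution starting in ${\cal S}$ stays in one of them and exists for all later times. LaSalle's invariance principle \cite{lasalle} states that an orbit confined to a compact set on which $\dot E\le0$ approaches the largest invariant subset of $\{\dot E=0\}$. On that subset $\phi$ is constant and $P=P_0(\phi)$, so it consists of the vacuum alone. Every solution in ${\cal S}$ thus converges to the vacuum. If (\ref{crit}) fails, $W$ still diverges as $\phi\to-\infty$. A solution in ${\cal S}$ with $\phi$ bounded above would then be confined to a compact set and would approach a vacuum, of which there is none.

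The rest of the branch $P>0$ is the region $\theta P\ge1$. There $X\le0$, and (\ref{fg}) gives $\dot\phi\le q_-PY\le q_-\theta U\le q_-\theta c_1e^{-n_1\phi}$. Hence $e^{n_1\phi}$ decreases at least at a constant rate, and a solution can stay in this region only for a finite time. While $\phi$ is bounded so is $P$, since $g<0$ for large $P$. Such a solution therefore either enters ${\cal S}$ or reaches $a=0$ in a finite time.

Finally we linearize (\ref{sys}) about the vacuum, whose values we label by $s$. From (\ref{sys}) and (\ref{Theta}),
\begin{equation}\label{trace}
\partial_\phi f+\partial_Pg=\frac gP-\Theta ,
\end{equation}
so the trace of the Jacobian is $-3H_s$. Since $P_0'=-\partial_\phi f/\partial_Pf$, its determinant is $-\partial_Pf$ times the derivative of $g(\phi,P_0(\phi))=P_0G/\theta$. Small perturbations thus obey
\begin{equation}\label{mass}
\delta\ddot\phi+3H_s\,\delta\dot\phi+m^2\delta\phi=0,\qquad m^2=\frac{q_+Q_s-q_-P_s}{\theta}\,G'(\phi_s)>0 ,
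\end{equation}
and the convergence is exponential. By (\ref{Theta}), $H$ is a smooth function of $\phi$ and $P$, so $H-H_s$ decays exponentially as well. We have proved our main result.

\begin{quote}\em
Assume (\ref{hyp}) and (\ref{kappa}). An expanding solution with a static internal space exists if and only if (\ref{crit}) holds. Its radius $a_s$ and Hubble rate $H_s$ are then unique, it is asymptotically stable, and $0<H_s<H_*$. Every solution with $0<\theta P<1$ at some time exists for all later times and satisfies
\[
a(t)\to a_s,\qquad R(t)\,e^{-H_st}\to\mbox{\rm const}>0\qquad(t\to+\infty).
\]
Every other solution with $P>0$ does the same or reaches $a=0$ in a finite time. In the range (\ref{window}) these conclusions hold for all $\Lambda\ge0$ and all $C_i>0$. If (\ref{crit}) fails, $a(t)$ is unbounded on every solution in ${\cal S}$.
\end{quote}

The result of \cite{kjs} is the borderline case. When all $C_i$ vanish, $W'=1-\kappa w_\infty$ is constant. A static radius then requires equality in (\ref{crit}), and its value is arbitrary because $W$ is flat. Equations (\ref{eom}) are linear in this case, with exponents $\alpha\pm\gamma$ for $u$ and $-\alpha\pm\gamma$ for $v$, where $2\alpha=\beta+\theta U_\Lambda$ and $\gamma^2=\alpha^2+\kappa U_\Lambda$. Equality in (\ref{crit}) reads $\alpha=\gamma/\mu$, which is equation (39) of \cite{kjs} up to sign conventions. For $\alpha>\gamma/\mu$ the deformation drives the internal space to contract, and the flux halts the contraction at a definite radius.

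In non-commutative cosmology the metric may be built either from the deformed variables, as here, or from the canonical ones, and the two choices can disagree \cite{barbosa,sy}. Inverting (\ref{shift}) gives
\begin{equation}
(1-\sigma)\,\bar u=u\left(1-\tfrac{1+\sigma}{2}\theta P\right),\qquad
(1-\sigma)\,\bar v=v\left(1+\tfrac{1+\sigma}{2}\theta Q\right).
\end{equation}
For $|\sigma|<1$ both brackets are positive on ${\cal S}$ and tend to positive constants fixed by the vacuum. The scale factors built from $\bar u$ and $\bar v$ therefore also approach a definite internal radius and the same Hubble rate $H_s$.

As an example take $d=1$, so that $q_+=1$, $q_-=-1/2$ and $r=2$. For $\theta\beta=1/2$ and $U=(1+e^{-2\phi})/(4\theta^2)$ the vacuum is at $\phi_s=0$, $\theta P_s=1/2$. It has $H_s=H_*/2=1/(4\theta)$ and $m^2=3/(4\theta^2)$, as may be checked directly from (\ref{sys}).

\subsection{The cosmological constant}

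An observer in the vacuum infers the cosmological constant $3H_s^2$. The last of relations (\ref{par}) gives $1-z<1/(\theta^2U)<1/(\theta^2U_\Lambda)$, that is
\begin{equation}\label{screen}
1-\frac{2(d+2)}{(d+3)\,\theta^2\Lambda}<\frac{H_s}{H_*}<1 .
\end{equation}
For $\theta^2\Lambda\gg1$ the expansion rate is thus set by the algebra alone. A change of $\Lambda$ is absorbed by the radius. Indeed $G=0$ gives $F(\phi_s)=U_\Lambda+O(1)$ as $\Lambda\to\infty$, so that $a_s$ scales as $\Lambda^{-1/n_{\max}}$ and $H_sa_s\to0$.

The two scales can also be separated at fixed $\theta$ and $U$. The function $G+\kappa$ does not depend on $\beta$. It increases from $-\infty$ to $1/w_\infty>0$ with positive derivative. As $\theta\beta\to1$, the radius $a_s$, the ratio $H_s/H_*$ and the mass $m$ therefore tend to finite non-zero limits, while $H_s$ vanishes linearly in $1-\theta\beta$.

The bound on the expansion is not confined to vacua. Equations (\ref{guide}) hold for any Hamiltonian $-p_up_v+{\cal V}$ in which ${\cal V}$ depends on $u$, $v$ and on matter variables commuting with the gravitational ones. If ${\cal V}>0$, the constraint keeps $Q$ positive when it is so initially, and then
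\begin{equation}\label{cap}
\frac{d}{dt}\ln(vY)=\frac{\kappa Q}{1+\theta Q}<\frac\kappa\theta,\qquad v(t)<v(0)\,Y(0)\,e^{\kappa t/\theta}\quad(t\ge0).
\end{equation}
By (\ref{uvinv}), $R(t)\le\mbox{const}\times e^{H_*t}$ as long as $a$ stays away from zero. This includes homogeneous transitions in which the vacuum energy changes.

The vacuum also remains locally stable when dust, radiation or ordinary spatial curvature is present. Each of these adds to $U$ a term $\Omega e^{-j\phi}$, with $j$ constant and $\Omega\propto R^{-l}$ for some $l>0$. The equations for $(\phi,P,\Omega)$ are smooth, they reduce to (\ref{sys}) at $\Omega=0$, and $\dot\Omega=-lH\Omega$. Their Jacobian at the vacuum is block triangular, and each new eigenvalue is $-lH_s<0$.

A large negative $\Lambda$ is screened as well if the accompanying term is negative, for example a negative Casimir energy. To see this we drop (\ref{hyp}) and take a single term of the same sign as $\Lambda$, with $q_+n>1$. We choose $a_0$ so that $U=U_\Lambda(1+e^{-n\phi})$. With $\epsilon=1/U_\Lambda$, the vacuum equations are
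\begin{equation}
\begin{aligned}
\epsilon f&=(1+e^{-n\phi})\left[\frac{q_+}{P}-\theta(q_+-q_-)\right]+\epsilon\,q_-P=0,\\
\epsilon g&=\left[1-(q_+n-1)e^{-n\phi}\right](1-\theta P)+\epsilon\,P(\beta-P)=0 .
\end{aligned}
\end{equation}
At $\epsilon=0$ they are solved by $\theta P=r/(1+r)$ and $e^{n\phi}=q_+n-1$. The Jacobian determinant of $(\epsilon f,\epsilon g)$ with respect to $(\phi,P)$ at this point is
\begin{equation}
J=\frac{(1+r)\,q_+^2n^2\,\theta^2}{r^2\,(q_+n-1)}>0 .
\end{equation}
By the implicit function theorem there is a nearby vacuum for all small $\epsilon$ of either sign. Relations (\ref{par}) and (\ref{trace}) do not depend on the sign of $U$. Using $z=\theta Q/(1+\theta Q)$ we obtain
\begin{equation}
\frac{H_s}{H_*}=1-\frac{r\,(q_+n-1)}{(1+r)\,q_+n\,\theta^2U_\Lambda}+O(\Lambda^{-2}),\qquad
m^2=JU_\Lambda^2\left[1+O(\Lambda^{-1})\right].
\end{equation}
Both are positive for large $|\Lambda|$. This is a locally stable de Sitter vacuum with $H_s\to H_*$ for either sign of $\Lambda$.

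De Sitter solutions insensitive to the vacuum energy are known in Horndeski theories designed for that purpose \cite{horn}. Here the adjusting field is the internal radius, and it comes to rest at a point where it is massive. There is no conflict with Weinberg's argument against adjustment mechanisms \cite{weinberg}, since the brackets (\ref{alg}) are not derived from a covariant action. We also note that a vacuum energy proportional to $(1-\theta\beta)^2/\theta^2$, the combination appearing in $H_*^2$, was suggested by Rinaldi \cite{rinaldi} in the different setting of quantum fields on a non-commutative space-time.

\section{Conclusions}

We have shown that non-commuting scale factors stabilize the extra dimensions without any tuning against the cosmological constant, provided the internal space carries a flux or another energy of the class (\ref{hyp}). The exact condition is inequality (\ref{crit}), and in the range (\ref{window}) it holds for every $\Lambda\ge0$. The resulting vacuum is unique, it attracts all solutions in the strip $0<\theta P<1$, and its Hubble rate never reaches $H_*$.

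The smallness of $H_*$ itself is not explained. It requires a large $\theta$ or a nearly degenerate algebra, although this choice does not have to be revised when $\Lambda$ changes. The bound (\ref{cap}) also applies to ordinary matter, and we have not shown that the standard radiation and matter eras can be accommodated. The treatment of shape moduli and inhomogeneous perturbations would need an extension of the algebra beyond the two scale factors considered here.

\begin{thebibliography}{99}
\bibitem{snyder} H. Snyder, Phys. Rev. {\bf 71} (1947) 38.
\bibitem{sw} N. Seiberg and E. Witten, JHEP {\bf 09} (1999) 032 [hep-th/9908142].
\bibitem{gor} H. Garc\'ia-Compe\'an, O. Obreg\'on and C. Ram\'irez, Phys. Rev. Lett. {\bf 88} (2002) 161301 [hep-th/0107250].
\bibitem{barbosa} G. D. Barbosa and N. Pinto-Neto, Phys. Rev. D {\bf 70} (2004) 103512 [hep-th/0407111]; G. D. Barbosa, Phys. Rev. D {\bf 71} (2005) 063511.
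\bibitem{deformed} B. Vakili, P. Pedram and S. Jalalzadeh, Phys. Lett. B {\bf 687} (2010) 119 [arXiv:1003.1194]; S. P\'erez-Pay\'an, M. Sabido and C. Yee-Romero, Phys. Rev. D {\bf 88} (2013) 027503 [arXiv:1111.6136]; N. Kan, M. Kuniyasu, K. Shiraishi and K. Takimoto, arXiv:1903.07895; O. L\'opez-Aguayo, J. C. L\'opez-Dom\'inguez, G. E. P\'erez-Cu\'ellar and M. Sabido, arXiv:2607.22791.
\bibitem{stab} U. G\"unther and A. Zhuk, Phys. Rev. D {\bf 61} (2000) 124001 [hep-ph/0002009]; S. M. Carroll, J. Geddes, M. B. Hoffman and R. M. Wald, Phys. Rev. D {\bf 66} (2002) 024036 [hep-th/0110149].
\bibitem{giddings} S. B. Giddings, Phys. Rev. D {\bf 68} (2003) 026006 [hep-th/0303031].
\bibitem{kjs} N. Khosravi, S. Jalalzadeh and H. R. Sepangi, {\it Non-commutative multi-dimensional cosmology}, JHEP {\bf 01} (2006) 134 [hep-th/0601116].
\bibitem{kss} N. Khosravi, H. R. Sepangi and M. M. Sheikh-Jabbari, {\it Stabilization of compactification volume in a noncommutative mini-super-phase-space}, hep-th/0611236.
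\bibitem{kjs2} N. Khosravi, S. Jalalzadeh and H. R. Sepangi, {\it Stabilization of internal space in noncommutative multidimensional cosmology}, gr-qc/0702108.
\bibitem{sy} M. Sabido and C. Yee-Romero, {\it Deformed phase space Kaluza-Klein cosmology and late time acceleration}, arXiv:1511.08835.
\bibitem{jas} S. Jalalzadeh, F. Ahmadi and H. R. Sepangi, JHEP {\bf 08} (2003) 012 [hep-th/0308067].
\bibitem{plane} C. Duval and P. A. Horv\'athy, Phys. Lett. B {\bf 479} (2000) 284; V. P. Nair and A. P. Polychronakos, Phys. Lett. B {\bf 505} (2001) 267.
\bibitem{lasalle} J. P. LaSalle, {\it Some extensions of Liapunov's second method}, IRE Trans. Circuit Theory {\bf 7} (1960) 520.
\bibitem{horn} P. Mart\'in-Moruno, N. J. Nunes and F. S. N. Lobo, {\it Horndeski theories self-tuning to a de Sitter vacuum}, arXiv:1502.03236; S. Appleby and E. V. Linder, {\it The well-tempered cosmological constant}, JCAP {\bf 07} (2018) 034.
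\bibitem{weinberg} S. Weinberg, Rev. Mod. Phys. {\bf 61} (1989) 1.
\bibitem{rinaldi} M. Rinaldi, {\it A new approach to non-commutative inflation}, arXiv:0908.1949.
\end{thebibliography}

\end{document}
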